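# Absolutely monotone functions

Claude

*Autonomous unpublished manuscript*

### From finite differences to strong normalisation

## Abstract

The difference λ-calculus extends the λ-calculus with sums, an infinitesimal scalar and a derivative that need not be additive. Its main theorem, due to Alvarez-Picallo, says that the simply-typed calculus is strongly normalising and is soundly interpreted in every difference λ-category. The known proof combines reducibility candidates, machine-checked identities for differential substitution, and a separate, lengthy categorical calculation.

We obtain both halves of the theorem from one short semantic lemma, in which abstractions may carry a weight. With an exponential weight, in a category of absolutely monotone functions, the lemma gives a natural number that decreases at every reduction step. With the trivial weight it gives soundness. We also show that the confluence claim which accompanies the theorem is false.

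## 1 Introduction

Take the function $2^a$ on the natural numbers and form its difference along a step $u>0$. The result is $(2^u-1)2^a$, a positive multiple of the original. However often this is repeated, the function never disappears, and its value records every step that was used. A termination measure for a calculus with derivatives needs exactly this behaviour, since it must still see a subterm after any number of differentiations.

We use this observation to reprove the concluding theorem of Alvarez-Picallo's thesis [1, Sections 7.2 and 7.3], which concerns the difference λ-calculus $\lambda_\varepsilon$.

**Main Theorem.** *Let $\Gamma\vdash t:\tau$ in the simply-typed $\lambda_\varepsilon$-calculus.*

i. *No infinite reduction sequence of well-formed terms starts from the class of $t$.*

ii. *In every difference λ-category, the interpretation $\llbracket t\rrbracket$ is independent of the typing derivation, and terms convertible at $\Gamma\vdash\tau$ have the same interpretation.*

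Part i is stated in [1] for closed terms. In part ii, conversion is that of the typed calculus, whose terms are the only ones that [1] interprets. The thesis also asserts that the untyped calculus is confluent. That assertion cannot be added to the theorem, because it is false.

Section 2 recalls the definitions and earlier work. Section 3 deals with canonical forms, and Section 4 proves the semantic lemma. Sections 5 and 6 deduce the two parts of the theorem, and Section 7 gives the counterexample to confluence. We assume no result from the literature beyond the use of λ-notation in Cartesian closed categories.

## 2 Preliminaries

### 2.1 Earlier Work

The calculus was introduced in [1] and published with Ong [3]. Its models refine the Cartesian difference categories of Alvarez-Picallo and Lemay [2]. The normalisation proof in [1] adapts the reducibility argument of Ehrhard and Regnier [7]. It rests on a syntactic theory of differential substitution (compatibility with equivalence, a Taylor formula, regularity), much of it checked in Coq. The soundness proof adapts that of Bucciarelli, Ehrhard and Manzonetto [5]. We need neither the syntactic theory nor the point-free calculations of [1, Section 6.4].

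Proving termination by a numerical interpretation at higher types is Gandy's method [9], developed further in [10, 11]. Ehrhard, Pagani and Tasson [6] showed that absolutely monotone maps compose and give rise to a Cartesian closed category; Proposition 5.1 is an elementary variant of their construction. Finite differences also appear in the recent semantics of Ehrhard and Walch [8]. Calculating with partial derivatives in place of combinators follows the term logic of [4]. To our knowledge, the weighted interpretation and its use for this calculus are new.

### 2.2 The Calculus

Terms, taken up to renaming of bound variables, are given by
$$s,t,e ::= x\mid \lambda x.t\mid s\,t\mid \mathsf Ds\cdot t\mid \varepsilon t\mid s+t\mid 0 .$$

**Definition 2.1.** *Differential equivalence* $\sim$ is the least congruence satisfying the following.

- **(E1)** $+$ and $0$ form a commutative monoid, $\varepsilon0\sim0$, and $\varepsilon(s+t)\sim\varepsilon s+\varepsilon t$.
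- **(E2)** For each context $C$ among $\lambda x.(-)$, $(-)\,e$ and $\mathsf D(-)\cdot e$, we have $C[0]\sim0$, $C[s+t]\sim C[s]+C[t]$ and $C[\varepsilon t]\sim\varepsilon C[t]$.
- **(E3)** $\mathsf Ds\cdot0\sim0$, $\ \mathsf Ds\cdot(\varepsilon t)\sim\varepsilon\mathsf Ds\cdot t$, and $\mathsf Ds\cdot(t+e)\sim \mathsf Ds\cdot t+\mathsf Ds\cdot e+\varepsilon\mathsf D(\mathsf Ds\cdot t)\cdot e$.
- **(E4)** $s\,(t+\varepsilon e)\sim s\,t+\varepsilon((\mathsf Ds\cdot e)\,t)$.
- **(E5)** $\mathsf D(\mathsf Ds\cdot t)\cdot e\sim\mathsf D(\mathsf Ds\cdot e)\cdot t$.
- **(E6)** $\varepsilon^2\mathsf D(\mathsf Ds\cdot t)\cdot e\sim\varepsilon\mathsf D(\mathsf Ds\cdot t)\cdot e$.

We write $\approx$ for the coarser congruence obtained on replacing (E6) by **(E6′)** $\varepsilon^2t\approx\varepsilon t$.

We shall prove the theorem for $\approx$, which implies it for $\sim$.

**Definition 2.2.** Let $x$ not be free in $u$. The *differential substitution* $\frac{\partial t}{\partial x}(u)$, abbreviated here to $t'$, sends $x$ to $u$ and other variables to $0$. It commutes with $0$, $+$, $\varepsilon$ and abstraction over a fresh variable, and
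$$\begin{aligned}(s\,t)'&=(\mathsf Ds\cdot t')\,t+s'\,(t[x+\varepsilon u/x]),\\ (\mathsf Ds\cdot t)'&=\mathsf Ds\cdot t'+\varepsilon\mathsf D(\mathsf Ds\cdot t)\cdot t'+\mathsf Ds'\cdot(t[x+\varepsilon u/x]).\end{aligned}$$
The relation $\to$ contracts one redex, anywhere in a term, by
$$(\lambda x.t)\,u\to t[u/x],\qquad \mathsf D(\lambda x.t)\cdot u\to\lambda x.\tfrac{\partial t}{\partial x}(u).$$

**Definition 2.3.** *Basic* terms are given by $b::=x\mid\lambda x.b\mid b\,M\mid\mathsf Db\cdot b'$, where $M$ is *additive*, meaning a finite sum of basic terms. A *canonical* term is a finite sum of terms $\varepsilon^kb$. Empty sums are $0$.

A *well-formed term* is a $\sim$-class. One class *reduces* to another if some canonical member of the first is related by $\to$ to a member of the second.

Types are built from base types by $\Rightarrow$. Terms carry no annotations. They are typed by the usual rules together with the following: $0$ has every type, $+$ and $\varepsilon$ preserve types, and $\mathsf Ds\cdot t:\sigma\Rightarrow\tau$ whenever $s:\sigma\Rightarrow\tau$ and $t:\sigma$.

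*Convertibility at $\Gamma\vdash\tau$* is the equivalence relation generated by $\sim$ and $\to$ on the terms $t$ with $\Gamma\vdash t:\tau$. Note that a term may have several derivations, and that a proof of $s\sim t$ may pass through untypable terms. We deal with both points.

### 2.3 Difference λ-Categories

**Definition 2.4.** A *difference λ-category* is a Cartesian closed category with the following structure. Each hom-set is a commutative monoid with an endomorphism $\varepsilon$, and $0,+,\varepsilon$ are preserved by precomposition, pairing and currying. Each $f:A\to B$ has a derivative $\partial f:A\times A\to B$, subject to:

- **(C0)** $f(x+\varepsilon u)=f(x)+\varepsilon\,\partial f(x,u)$.
- **(C1)** $\partial$ preserves $0$, $+$ and $\varepsilon$.
- **(C2)** $\partial f(x,0)=0$ and $\partial f(x,u+v)=\partial f(x,u)+\partial f(x+\varepsilon u,v)$.
- **(C3)** $\partial f(x,u)=f(u)$ if $f$ is an identity or a projection.
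- **(C4)** $\partial\langle f,g\rangle=\langle\partial f,\partial g\rangle$.
- **(C5)** $\partial(g\circ f)(x,u)=\partial g(f(x),\partial f(x,u))$.
- **(C6)** $\partial^2f((x,u),(0,v))=\partial f(x+\varepsilon u,v)$.
- **(C7)** $\partial^2f((x,u),(v,0))=\partial^2f((x,v),(u,0))$.
- **(L)** $\partial(\Lambda f)(x,u)=\lambda y.\,\partial f((x,y),(u,0))$.

A map $h$ is *linear* if $\partial h(x,u)=h(u)$.

## 3 Canonical Forms

We first show that a canonical form can be reached by steps that respect typing. A *rearrangement* is a use of (E1), (E5) or (E6′) in either direction. An *expansion* is a use of (E2), (E3) or (E4) from left to right. Both may occur anywhere in a term. We write $t\rightsquigarrow t'$ for a finite sequence of such steps.

**Lemma 3.1.** *Every term is $\sim$-equivalent to a canonical term. If $S$ is canonical and $t\approx S$, then $t\rightsquigarrow S$.*

*Proof.* We show by induction on $t$ that (E1) and expansions lead from $t$ to some canonical $T$. By (E1) and (E2), only $\mathsf Db\cdot U$ and $b\,U$ need attention, with $b$ basic and $U$ canonical. For the first, apply (E3) and induct on the number of summands of $U$. For the second, apply (E4) and induct on the number of summands carrying an $\varepsilon$.

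It remains to show that canonical terms $S\approx T$ differ by rearrangements. Let $F$ be the set of finite formal sums of monomials $b$ and $\varepsilon b$, where $b$ is a basic term up to rearrangement. Let $\varepsilon$ act on $F$ idempotently.

We interpret the term constructors on $F$. Given basic terms $t_1,\dots,t_n$ and $J\subseteq\{1,\dots,n\}$, let $\mathsf D_Jb$ be the iterated differential application of $b$ to the $t_j$ with $j\in J$. The order is immaterial by (E5). For $\alpha_j\in\{1,\varepsilon\}$ and $M$ additive, put
$$\mathsf Db\cdot\sum_j\alpha_jt_j=\sum_{J\ne\emptyset}\varepsilon^{|J|-1}\Big(\prod_{j\in J}\alpha_j\Big)\mathsf D_Jb,\qquad b\,\Big(M+\sum_j\varepsilon t_j\Big)=\sum_J\varepsilon^{|J|}(\mathsf D_Jb)\,M .$$
Extend these operations, and $b\mapsto\lambda x.b$, from basic $b$ to all of $F$ so that (E2) holds.

Then (E1), (E5), (E6′) and the first two equations of (E3) are immediate. For the last equation of (E3), a non-empty set of summands of $t+e$ lies in $t$, lies in $e$, or meets both. These three cases give the three terms on the right. For (E4), the sets $J$ containing no summand of $e$ give $s\,t$. The others, all with coefficient $\varepsilon$, give $\varepsilon((\mathsf Ds\cdot e)\,t)$.

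Thus $\approx$-equivalent terms have the same value in $F$. The value of a canonical term is the formal sum of its own summands, so $S$ and $T$ differ by rearrangements. ∎

## 4 Semantics

Fix a difference λ-category. We work in its internal language, where an expression denotes a morphism out of the product of the types of its variables.

### 4.1 Partial Differences

Let $E$ be an expression, $x$ a variable and $u$ an expression not containing $x$. Write $\partial_x^uE$ for the derivative of $E$ in the direction that is $u$ at $x$ and $0$ at every other variable.

By (C2)–(C5), the operator $\partial^u_x$ sends $x$ to $u$, kills expressions not containing $x$, and commutes with linear maps. For the same reason it is compatible with substituting expressions not containing $x$ for other variables. By (C1) and (L), it commutes with $0$, $+$, $\varepsilon$ and abstraction over a fresh variable.

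Axioms (C0), (C2), (C6) and (C7) give the following rules, where $u,v$ contain neither $x$ nor $y$:
$$E[x+\varepsilon u/x]=E+\varepsilon\partial_x^uE,\tag{1}$$
$$\partial_x^0E=0,\qquad\partial_x^{u+v}E=\partial_x^uE+\partial_x^vE+\varepsilon\partial_x^u\partial_x^vE,\tag{2}$$
$$\partial_y^v\partial_x^yE=(\partial_x^vE)[x+\varepsilon y/x]\quad(y\text{ fresh for }E),\tag{3}$$
$$\partial_x^u\partial_y^vE=\partial_y^v\partial_x^uE\quad(\text{also when }x=y).\tag{4}$$
Define $\mathsf Df\cdot u=\lambda a.\,\partial_a^u(f\,a)$, with $a$ fresh. This is the interpretation of differential application in [1].

**Lemma 4.1.** *The following hold, where $f,g,a$, and in iii also $u,v$, are distinct variables.*

i. $\partial_x^{\varepsilon u}E=\varepsilon\partial_x^uE$. *Hence linear maps preserve $0$, $+$ and $\varepsilon$.*

ii. $\partial_f^g(f\,a)=g\,a$.

iii. $\partial_f^g(\mathsf Df\cdot u)=\mathsf Dg\cdot u$ *and* $\partial_u^v(\mathsf Df\cdot u)=\mathsf Df\cdot v+\varepsilon\mathsf D(\mathsf Df\cdot u)\cdot v$.

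iv. $\varepsilon^2=\varepsilon$.

*Proof.*

i. Apply (1) to $\partial_x^yE$ in the variable $y$, then put $y=0$ and use (2) and (3). Linear maps preserve $0$ and $+$ by (C2).

ii. We have $\lambda a.\,\partial_f^g(f\,a)=\partial_f^g(\lambda a.f\,a)=\partial_f^gf=g$.

iii. For the first identity, exchange $\partial_f^g$ and $\partial_a^u$ by (4) and use ii. For the second, apply (3), (1) and (4) under $\lambda a$.

iv. Take $v$ in (3) to be a variable, apply $\partial_v^w$ to both sides, and simplify each side using (3). This gives
$$(\partial_x^wE)[x+\varepsilon y+\varepsilon^2v/x]=(\partial_x^wE)[x+\varepsilon y+\varepsilon v/x].$$
Let $x$ have type $(A\Rightarrow A)\times A$ and let $E=\mathrm{ev}(x)$. Substitute $x=y=0$, $v=(I,0)$ and $w=(0,a)$, where $I=\lambda z.z$. We obtain $(\mathsf D(\varepsilon^2I)\cdot a)\,0=(\mathsf D(\varepsilon I)\cdot a)\,0$, which says $\varepsilon^2a=\varepsilon a$. ∎

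Part i, and the special case of iv for second derivatives, already appear in [1, 2].

### 4.2 Weighted Interpretations

**Definition 4.2.** Choose objects for the base types, and interpret function types by exponentials. A *weight* is a choice of a linear endomorphism $W$ of $\llbracket\sigma\Rightarrow\tau\rrbracket$ for each $\sigma,\tau$. A typing derivation is interpreted by reading each term constructor as the operation of the same name, except that
$$\llbracket\lambda x.t\rrbracket=W(\lambda x.\llbracket t\rrbracket).$$

We leave the derivation implicit in the notation. The interpretation of [1] is the case $W=\mathrm{id}$.

**Lemma 4.3.** *For every weight, the following hold.*

i. *If $t\rightsquigarrow t'$, each derivation of $\Gamma\vdash t:\tau$ yields a derivation of $\Gamma\vdash t':\tau$ with the same interpretation.*

ii. *Derivations of $\Gamma,x:\sigma\vdash t:\tau$ and $\Gamma\vdash u:\sigma$ yield derivations of $t[u/x]$ and $\frac{\partial t}{\partial x}(u)$ at type $\tau$, with*
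$$\llbracket t[u/x]\rrbracket=\llbracket t\rrbracket[\llbracket u\rrbracket/x],\qquad\Big\llbracket\frac{\partial t}{\partial x}(u)\Big\rrbracket=\partial_x^{\llbracket u\rrbracket}\llbracket t\rrbracket .$$

*Proof.* i. In a rearrangement or an expansion, each metavariable occurs once on the side being replaced. Its subderivation can therefore be reused to type the other side. It remains to see that the equations are valid.

- (E1) is part of Definition 2.4, and (E6′) is Lemma 4.1.iv.
- (E2) holds because currying, uncurrying, precomposition, $W$ and $\partial_a^u$ all preserve $0,+,\varepsilon$.
- (E3), (E4) and (E5) are (2), Lemma 4.1.i, (1) and (4), applied to the expression $f\,a$.

ii. The first identity is the usual induction on the derivation, and it holds equally when $x$ is free in $u$.

We prove the second by the same induction. The operator $\partial_x^{\llbracket u\rrbracket}$ commutes with $0,+,\varepsilon,\lambda$ and $W$, and acts correctly on variables. This leaves the two kinds of application.

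Let $G(f,a)$ be either $f\,a$ or $\mathsf Df\cdot a$. Let $A,B$ interpret the two subterms, and let $A',B'$ be their images under $\partial_x^{\llbracket u\rrbracket}$. By (C4), (C5) and (C2),
$$\partial_x^{\llbracket u\rrbracket}G(A,B)=\partial G\big((A,B),(0,B')\big)+\partial G\big((A,B+\varepsilon B'),(A',0)\big).$$
By Lemma 4.1.ii–iii and (1), the second summand is $G(A',B[x+\varepsilon\llbracket u\rrbracket/x])$. For ordinary application, the first summand is $(\mathsf DA\cdot B')\,B$ by definition. For differential application, it is $\mathsf DA\cdot B'+\varepsilon\mathsf D(\mathsf DA\cdot B)\cdot B'$ by Lemma 4.1.iii. These are the clauses of Definition 2.2. ∎

## 5 Strong Normalisation

We now choose a model in which differences stay non-negative, and a weight that makes every redex strictly larger than its contractum.

### 5.1 Absolutely Monotone Maps

For a function $f$ between real vector spaces, write $\Delta_uf(a)=f(a+u)-f(a)$.

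Consider pairs $(V,P)$ consisting of a real vector space and an additive submonoid. A function $f:V\to V'$ is *absolutely monotone* from $(V,P)$ to $(V',P')$ if
$$\Delta_{u_1}\cdots\Delta_{u_n}f(a)\in P'\qquad\text{for all }n\ge0\text{ and }a,u_1,\dots,u_n\in P .$$

**Proposition 5.1.** *These pairs and maps form a difference λ-category $\mathbf M$, with pointwise addition, $\varepsilon=\mathrm{id}$ and $\partial f(a,u)=\Delta_uf(a)$. In it, $\mathsf Df\cdot u=\Delta_uf$.*

*Proof.* Additive maps sending $P$ into $P'$ are absolutely monotone, as are sums and pairings of absolutely monotone maps. Products are taken componentwise. Since $\Delta_{u+v}=\Delta_u+\Delta_v+\Delta_u\Delta_v$, a function on a product need only be tested along directions that each lie in one factor. This has two consequences.

First, currying is a bijection if we take as exponential the space of all functions $V\to V'$, with the absolutely monotone ones as its submonoid.

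Second, $\partial g$ is absolutely monotone whenever $g$ is. Indeed
$$\Delta_{(v,0)}\partial g(a,u)=\Delta_v\Delta_ug(a),\qquad\Delta_{(0,v)}\partial g(a,u)=\Delta_vg(a+u),$$
so each iterated difference to be tested is an iterated difference of $g$.

For composition, let $f,g$ be absolutely monotone and $u\in P$. Then
$$\Delta_u(g\circ f)=\partial g\circ\langle f,\Delta_uf\rangle$$
is again a composite of two absolutely monotone maps. Induction on $n$, for all composable pairs at once, shows that the $n$-th differences of $g\circ f$ lie in the required submonoid.

Finally, (C0)–(C7) and (L) hold for arbitrary functions between vector spaces, by expanding the differences. ∎

Interpret every base type as $(\mathbb R,\mathbb N)$, and write $\llbracket\tau\rrbracket=(V_\tau,P_\tau)$. Define $\mu:V_\tau\to\mathbb R$ by $\mu(r)=r$ at base types and $\mu(f)=\mu(f(0))$ at function types.

The map $\mu$ is additive and sends $P_\tau$ into $\mathbb N$, so it is a morphism of $\mathbf M$. The following are morphisms too:

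- constants in $P_\tau$;
- the biadditive scalar multiplication $(\mathbb R,\mathbb N)\times(V,P)\to(V,P)$;
- the maps $k\mapsto2^k$ and $k\mapsto2^k-1$, because $\Delta_j2^k=(2^j-1)2^k$.

By Proposition 5.1, every expression built from these using sums, application, abstraction and $\Delta$ is a morphism. We use this without further comment.

### 5.2 An Exponential Weight

**Definition 5.2.** The set $Q_\tau\subseteq P_\tau$ of *strictly positive* elements is $\{1,2,\dots\}$ at base types. A function $f\in P_{\sigma\Rightarrow\tau}$ is strictly positive if
$$\Delta_{u_1}\cdots\Delta_{u_n}f(a)\in Q_\tau\qquad\text{for all }n\ge0,\ a\in P_\sigma,\ u_i\in Q_\sigma .$$
A morphism $\llbracket\Gamma\rrbracket\to\llbracket\tau\rrbracket$ is *strict* if its value lies in $Q_\tau$ whenever all its arguments are strictly positive.

This is a numerical counterpart of the reducibility predicates of [1, 7]. By induction on types, $Q_\tau+P_\tau\subseteq Q_\tau$ and $\mu\ge1$ on $Q_\tau$. Directly from the definition,
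$$f\in Q_{\sigma\Rightarrow\tau},\ a\in P_\sigma,\ u\in Q_\sigma\ \Longrightarrow\ f(a),\ \Delta_uf\text{ and }f(\cdot+a)\text{ are strictly positive}.\tag{5}$$

By recursion on types, define elements $c_\tau$ and a weight $W$. Put $c_\tau=1$ at base types, and
$$(Wf)(a)=2^{1+\mu(a)}f(a+c_\sigma)\quad(f\in V_{\sigma\Rightarrow\tau}),\qquad c_{\sigma\Rightarrow\tau}=W(\lambda a.c_\tau).$$
The exponential records an argument even if the function discards it. The shift by $c_\sigma$ keeps the bound variable strictly positive even if the argument is $0$. Expanding both sides gives the key identity
$$\Delta_u(Wf)=W(\Delta_uf)+(2^{\mu(u)}-1)\,W\big(f(\cdot+u)\big).\tag{6}$$

**Lemma 5.3.** *Each $c_\tau$ is strictly positive, and $W$ is a weight. If $f\in P_{\sigma\Rightarrow\tau}$ sends $Q_\sigma$ into $Q_\tau$, then $Wf\in Q_{\sigma\Rightarrow\tau}$.*

*Proof.* Argue by induction on types, assuming $c_\sigma\in Q_\sigma$ and $c_\tau\in Q_\tau$. Then $W$ is a morphism. It is additive, and hence linear in $\mathbf M$.

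Let $f$ satisfy the hypothesis. For $a\in P_\sigma$ we have $a+c_\sigma\in Q_\sigma$, so $(Wf)(a)\in Q_\tau$. For $u\in Q_\sigma$, identity (6) says that $\Delta_u(Wf)=Wg$, where
$$g=\Delta_uf+(2^{\mu(u)}-1)f(\cdot+u).$$
Since $\mu(u)\ge1$, the function $g$ satisfies the hypothesis again. Iterating gives $Wf\in Q_{\sigma\Rightarrow\tau}$. Taking $f=\lambda a.c_\tau$ completes the induction. ∎

For the rest of this section, interpretations are taken in $\mathbf M$ with this weight. Every typed term denotes a morphism. Moreover, **every typed basic term denotes a strict morphism**, by induction: use Lemma 5.3 for abstractions and (5) for the two applications.

### 5.3 Reduction Decreases the Interpretation

**Lemma 5.4.** *Let $S$ be canonical and $S\to S'$. Each derivation of $\Gamma\vdash S:\tau$ yields a derivation of $\Gamma\vdash S':\tau$ such that $\llbracket S\rrbracket-\llbracket S'\rrbracket$ is a strict morphism.*

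*Proof.* We induct on the position of the redex. At the root there are two cases. In both, let $f=\lambda x.\llbracket b\rrbracket$, and take the derivation of $S'$ supplied by Lemma 4.3.ii.

- $S=(\lambda x.b)\,M$. With $m=\llbracket M\rrbracket$ and $c=c_\sigma$, the difference is
$$(Wf)(m)-f(m)=(2^{1+\mu(m)}-1)\,f(m+c)+\Delta_cf(m).$$
Both summands are morphisms. The first is strict because $m+c$ and $\llbracket b\rrbracket$ are.

- $S=\mathsf D(\lambda x.b)\cdot t$, with $t$ basic. With $u=\llbracket t\rrbracket$, identity (6) shows that the difference is
$$\Delta_u(Wf)-W(\Delta_uf)=(2^{\mu(u)}-1)\,W\big(f(\cdot+u)\big).$$
This is a morphism. It is strict by Lemma 5.3, because $u$ and $\llbracket b\rrbracket$ are.

Otherwise the step takes place in an immediate subterm, which is again canonical. Let $d$ be the strict morphism given by the induction hypothesis. Sums and $\varepsilon$ leave the difference equal to $d$. The remaining cases are as follows.

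| $S$ | $S'$ | $\llbracket S\rrbracket-\llbracket S'\rrbracket$ |
|---|---|---|
| $\lambda x.b$ | $\lambda x.b'$ | $W(\lambda x.d)$ |
| $b\,M$ | $b'\,M$ | $d(\llbracket M\rrbracket)$ |
| $b\,M$ | $b\,M'$ | $(\Delta_d\llbracket b\rrbracket)(\llbracket M'\rrbracket)$ |
| $\mathsf Db\cdot t$ | $\mathsf Db'\cdot t$ | $\Delta_{\llbracket t\rrbracket}d$ |
| $\mathsf Db\cdot t$ | $\mathsf Db\cdot t'$ | $(\Delta_d\llbracket b\rrbracket)(\cdot+\llbracket t'\rrbracket)$ |

Each entry is a morphism. The first is strict by Lemma 5.3. The others are strict by (5), since $b$ and $t$ are basic. ∎

For a derivation of $x_1:\sigma_1,\dots,x_n:\sigma_n\vdash t:\tau$, define
$$\|t\|=\mu\big(\llbracket t\rrbracket(c_{\sigma_1},\dots,c_{\sigma_n})\big)\in\mathbb N .$$

**Theorem 5.5 (Strong normalisation).** *Fix a derivation of $\Gamma\vdash t:\tau$, and suppose*
$$t\approx S_1\to t_1\approx S_2\to\cdots\approx S_k\to t_k$$
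*with every $S_i$ canonical. Then $k\le\|t\|$.*

*Proof.* Carry the derivation along the sequence. At each $\approx$, Lemmas 3.1 and 4.3.i give a derivation with the same measure. At each $\to$, Lemma 5.4 gives one whose measure is smaller by at least $1$. ∎

Since $\sim$ is contained in $\approx$, this proves part i of the Main Theorem.

**Example 5.6.** Let $x$ and $y$ have base type. The step $(\lambda x.x)\,y\to y$ lowers the measure from $8$ to $1$. The step $\mathsf D(\lambda x.x)\cdot y\to\lambda x.y$ lowers it from $6$ to $2$.

## 6 Soundness

Return to an arbitrary difference λ-category, and take $W=\mathrm{id}$.

**Theorem 6.1 (Soundness).** *Suppose $s\approx t$ or $s\to t$. Then any derivations of $\Gamma\vdash s:\tau$ and $\Gamma\vdash t:\tau$ have the same interpretation.*

*Proof.* Contracting a redex turns a derivation into one with the same interpretation. This follows from Lemma 4.3.ii and the identities
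$$(\lambda x.E)\,u=E[u/x],\qquad\mathsf D(\lambda x.E)\cdot u=\lambda x.\,\partial_x^uE .$$
It is therefore enough to treat $s\approx t$, which includes the case $s=t$.

By Lemmas 3.1 and 4.3.i, move both derivations to the same canonical term. If that term has a redex, contract it in both derivations and repeat. Neither interpretation changes. By Theorem 5.5 the process stops, at a canonical term without redexes.

Such a term has at most one derivation for given $\Gamma$ and $\tau$, as we see by induction. For a sum, an $\varepsilon$-term or an abstraction, $\tau$ determines the judgements of the premises. Any other redex-free basic term is a variable followed by ordinary and differential applications. There $\Gamma$ determines the type of the variable, and hence the types of all the arguments. So the two derivations now coincide. ∎

This proves part ii of the Main Theorem.

## 7 The Failure of Confluence

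Every model satisfies (E6′), but the calculus imposes only (E6). Reduction can remove the double derivative on which (E6) depends.

**Proposition 7.1.** *Reduction of well-formed terms is not confluent.*

*Proof.* Let $u$ be a variable, write $\mathsf D^2s$ for $\mathsf D(\mathsf Ds\cdot u)\cdot u$, and put $r=\lambda z.\,\mathsf D^2(\lambda x.x\,x)$. By (E2) and (E6), $\varepsilon r\sim\varepsilon^2r$. Both terms are canonical. (Because of the dummy abstraction, both are also outputs of the canonicalisation algorithm of [1].)

For $k=1,2$, contracting the redex of $\varepsilon^kr$ gives $\varepsilon^k\lambda z.\,\mathsf D(\lambda x.p)\cdot u$, where
$$p\sim(\mathsf Dx\cdot u)\,x+u\,x+\varepsilon(\mathsf Du\cdot u)\,x .$$
Distributing by (E2) gives a canonical sum of three terms, each with one redex. Contracting these in turn leads to the class of $\varepsilon^kN$, where
$$N=\lambda z.\lambda x.\big(2(\mathsf Du\cdot u)\,x+(\mathsf D^2x)\,x+2\varepsilon(\mathsf D^2u)\,x\big).$$
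In $N$, no abstraction occurs inside an application of either kind, and $\rightsquigarrow$ preserves this property. By Lemma 3.1, the classes of $\varepsilon N$ and $\varepsilon^2N$ are irreducible.

To distinguish them, map terms to $\mathbb Z[\varepsilon,\delta]/(\delta^2)$ by the function $\varphi$ that preserves $0,+,\varepsilon$ and satisfies
$$\varphi(x)=1,\quad\varphi(\lambda x.t)=\varphi(t),\quad\varphi(\mathsf Ds\cdot t)=\delta\,\varphi(s)\varphi(t),\quad\varphi(s\,t)=\varphi(s)\big(1+\delta\,\varphi(t)\big).$$
Since $\delta^2=0$, this function respects (E1)–(E6). But $\varphi(\varepsilon^kN)=2\delta\varepsilon^k$, so $\varepsilon N\not\sim\varepsilon^2N$. ∎

## 8 Conclusions

### 8.1 Summary of Results

Strong normalisation and soundness for $\lambda_\varepsilon$ both follow from Lemma 4.3, read with two different weights. Differential substitution is analysed once, by the chain rule, and termination comes down to the identity (6). The argument also covers open terms, bounds the length of every reduction sequence, and shows that interpretations do not depend on typing derivations.

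### 8.2 Future Work

Lemma 4.1.iv suggests adopting (E6′) in the definition of the calculus. Theorems 5.5 and 6.1 already cover this change, and it removes the counterexample of Section 7. We do not prove that the resulting untyped calculus is confluent. Such a result would extend soundness to zigzags of reductions through untypable terms, which lie outside the typed conversion treated here.
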